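\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cS{{\mathcal S}}
\newcommand\kb{{\bar{k}}}

\newcommand\id{\operatorname{id}}
\newcommand\red{\operatorname{red}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Sym{\operatorname{Sym}}
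\newcommand\Tr{\operatorname{Tr}}
\newcommand\ext{{\textstyle\bigwedge}}

\title[Geometrically homogeneous varieties over finite fields]
{Counting points of geometrically homogeneous varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion and Peyre showed that the polynomials which count the points of
a homogeneous variety of a linear algebraic group over a finite field
have non-negative coefficients in the variable $t-1$. We extend this to
varieties which only become homogeneous over the algebraic closure,
under a tameness condition on the stabilizer. The condition holds for
connected stabilizers and for finite ones, and it can be dropped when
the characteristic exceeds $d+1$, where $d$ is the dimension. We also
determine all the linear inequalities satisfied by the counting
polynomials: their convex hull is the simplex with vertices
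$(t-1)^i(t+1)^{d-i}$. Finally, we show that positivity fails without
tameness, over every finite field of characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:introduction}

Let $X$ be a variety of dimension $d$ over a finite field $k=\bF_q$ of
characteristic $p$. We call $X$ \emph{homogeneous} if some linear
algebraic group over $k$ acts on $X$, transitively on $\kb$-points.
For such a variety, Brion and Peyre found an integer $N \geq 1$ and
polynomials $P_0,\ldots,P_{N-1} \in \bZ[t]$ with
\begin{equation}\label{eqn:per}
\vert X(\bF_{q^n}) \vert = P_r(q^n) \quad \text{for} \quad
n \equiv r \pmod N,
\end{equation}
and they proved that the coefficients of every $P_r(t+1)$ are
non-negative (see \cite[Thms.~1.2 and 1.4]{BP10}). We refer to the
$P_r$ as the \emph{counting polynomials} of $X$. In this article, we
weaken the hypothesis of this positivity theorem, and we replace its
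conclusion with the best possible system of linear inequalities.

Say that $X$ is \emph{geometrically homogeneous} if
$X_{\kb} \cong G/H$ for a connected linear algebraic group $G$ over
$\kb$ and a closed subgroup scheme $H$. No compatibility is required
between the action of $G$ and the $k$-structure of $X$. The automorphism
group of $G/H$ is often infinite-dimensional, so the Galois conjugates
of the action need not lie in a common algebraic group. Already in
dimension $2$, there are geometrically homogeneous varieties which are
not homogeneous (Remark \ref{rem:mean}(i)).

The periodicity (\ref{eqn:per}) persists for these varieties. Indeed,
it is deduced in \cite[\S 3]{BP10} from the fact that the Frobenius
eigenvalues are powers of $q$ up to roots of unity, and this may be
checked over a finite extension of $k$. Positivity cannot be checked in
this way. An extension of scalars only gives access to the points over
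fields where the action is defined; it does not even show that $X(k)$
is non-empty.

Our hypothesis bears on the Weyl group of the stabilizer. Let $H$ be an
affine group scheme of finite type over $\kb$, and $T$ a maximal torus of
$H$ with character group $\Lambda$. The normalizer of $T$ in $H(\kb)$
acts on $\Lambda$ through a finite group $W(H)$, in which $W(H^0)$ is a
normal subgroup generated by reflections. Let $W_p(H) \subset W(H)$ be
generated by $W(H^0)$ and the elements of $p$-power order. We say that
$H$ is \emph{tame} if $W_p(H)$ is generated by reflections. This holds
whenever $p$ does not divide the index of $W(H^0)$ in $W(H)$; for
example, if $H$ is connected, or finite, or if the number of its
components is prime to $p$.

By a \emph{Kronecker polynomial} we mean a monic polynomial in $\bZ[t]$
whose non-zero roots are roots of unity.

\begin{theorem}\label{thm:mean}
Let $X$ be a $k$-variety of dimension $d$ such that $X_{\kb}\cong G/H$,
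with $G$ a connected linear algebraic group. Assume one of the following:

\noindent {\rm (a)} $H$ is tame;

\noindent {\rm (b)} $p$ does not divide the order of the Weyl group of $G$;

\noindent {\rm (c)} $p > d+1$;

\noindent {\rm (d)} $X$ is homogeneous.

Then every counting polynomial $P$ of $X$ is the arithmetic mean of
finitely many Kronecker polynomials of degree $d$. In particular,
$P(t+1)$ has non-negative coefficients.
\end{theorem}

Case (d) is implicit in \cite[\S 5]{BP10}, where it rests on Steinberg's
formula for the orders of $G(k)$ and of twisted forms of $H^0$. In the
other cases there is no transitive group over $k$ to work with. We prove
Theorem \ref{thm:mean} in Section \ref{sec:mean} by constructing a
substitute for it: a torsor, defined over $k$, on a finite cover of $X$,
whose total space has the cohomology ring of a connected linear group.
The resulting product formula is close in spirit to Halperin's work on
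Lefschetz numbers of elliptic spaces \cite{Ha77}, and to the expression
of point counts through $\ell$-adic homotopy groups in
\cite[Chap.~4]{GL19}, but our argument only uses cohomology rings.

Next, we describe the convex hull of the counting polynomials:

\begin{theorem}\label{thm:hull}
Under the assumptions of Theorem \ref{thm:mean}, every counting
polynomial of $X$ can be written as
\begin{equation}\label{eqn:bar}
P(t) = \sum_{i=0}^d \lambda_i \, (t-1)^i (t+1)^{d-i}, \qquad
\lambda_i \geq 0, \quad \sum_{i=0}^d \lambda_i = 1,
\end{equation}
where the $2^d \lambda_i$ are integers. Conversely, for all $q$ and $d$,
the simplex defined by (\ref{eqn:bar}) is the convex hull of the counting
polynomials of the $d$-dimensional homogeneous varieties over $\bF_q$.

As a consequence, the coefficients of $P(t+1) = \sum_j c_j t^j$ satisfy
\begin{equation}\label{eqn:chain}
0 \leq \frac{c_0}{2^d} \leq \cdots \leq \frac{c_j}{2^{d-j}\binom{d}{j}}
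\leq \frac{c_{j+1}}{2^{d-j-1}\binom{d}{j+1}} \leq \cdots \leq c_d = 1,
\end{equation}
and we have
\begin{equation}\label{eqn:bounds}
(q-1)^d \leq \vert X(k) \vert \leq (q+1)^d.
\end{equation}
\end{theorem}

Thus, the shifted coefficients are bounded above by those of $(t+2)^d$,
and the non-zero ones occur in consecutive degrees. The bounds
(\ref{eqn:bounds}) are known for connected linear groups (see
\cite[Lem.~3.5]{No87}). They show that Lang's theorem on the existence
of rational points \cite{La56} extends to all the varieties of Theorem
\ref{thm:mean}. The deduction of Theorem \ref{thm:hull} from Theorem
\ref{thm:mean}, in Section \ref{sec:hull}, is short; it uses an elementary
property of real polynomials with all roots in a disc, which appears in
work of Leblanc \cite{Le76} and of Fam and Meditch \cite{FM78}.

It is natural to ask whether positivity holds for all geometrically
homogeneous varieties. Our last result shows that it does not:

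\begin{theorem}\label{thm:wild}
Let $q$ be a power of $2$. There exists a smooth affine variety $X$ over
$\bF_q$ which becomes homogeneous over $\bF_{q^2}$ and satisfies
$$
\vert X(\bF_{q^n}) \vert = q^{22n} + (-1)^n \big(q^{20n} + 2q^{16n}\big)
\quad \text{for all } n \geq 1.
$$
The counting polynomial $P$ for odd $n$ has $P(1) = -2$, so that
$P(t+1)$ has a negative constant term.
\end{theorem}

This variety is constructed in Section \ref{sec:wild}. For $p=2$,
tameness means that the reflections generate a subgroup of odd index in
$W(H)$; in our example, that index is $2$. We do not know whether
positivity can fail in odd characteristic. By Theorem \ref{thm:mean},
this would require a non-tame stabilizer and $p \leq d+1$. We also leave
open the question, asked in \cite{BP10}, of an interpretation of the
individual coefficients $c_j$.

\medskip

\noindent
{\bf Notation and conventions.} Varieties are separated, geometrically
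integral schemes of finite type over a finite field or over $\kb$.
Algebraic groups are smooth. Group schemes are affine and of finite type,
possibly non-reduced, and torsors are taken for the fppf topology. We
denote by $H^0$ the neutral component of a group scheme $H$, and by
$H_{\red}$ its reduced subgroup. Galois covers are finite, \'etale and
connected.

We fix a prime $\ell \neq p$ and write $H^*(Z)$ for
$H^*(Z_{\kb};\bQ_{\ell})$. Its space of indecomposables is
$$
I^*(Z) := H^{>0}(Z)/\big(H^{>0}(Z) \cdot H^{>0}(Z)\big).
$$
If $Z$ is defined over $k$, then $F$ denotes its Frobenius endomorphism.
Any finite diagram of $\kb$-schemes of finite type descends to some
$\bF_{q^m}$, and hence carries Frobenius endomorphisms $F_m$. Two descents
yield the same $F_m$ when $m$ is sufficiently divisible, which we always
assume.

For an arbitrary $k$-variety $X$, a \emph{counting polynomial} is a
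polynomial $P$ such that $\vert X(\bF_{q^n}) \vert = P(q^n)$ for all
positive $n$ in some residue class. When (\ref{eqn:per}) holds, these are
exactly the $P_r$.

\section{Proof of Theorem \ref{thm:mean}}
\label{sec:mean}

We shall use very little about the quotient map $G \to G/H$, and it is
convenient to prove the following more general statement.

\begin{theorem}\label{thm:gen}
Let $X$ be a $k$-variety of dimension $d$, and $M \to X_{\kb}$ a torsor
under a group scheme $H$. Assume that $M$ is isomorphic, as a variety, to
a connected linear algebraic group, and that $H(\kb)$ acts trivially on
$H^*(M)$. Assume also that $H$ is tame, or that $H$ and the torsor are
defined over $k$.

Then every counting polynomial of $X$ is the arithmetic mean of finitely
many Kronecker polynomials of degree $d$.
\end{theorem}

We begin with the class of varieties that will replace connected groups.

\begin{definition}
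A smooth variety $Z$ over $\kb$ is \emph{exterior} if $H^*(Z)$ is an
exterior algebra on homogeneous generators of odd degrees, and if for each
$j$, the only eigenvalue of $F_m$ on $I^{2j-1}(Z)$ is $q^{mj}$.
\end{definition}

We need three standard facts on the cohomology of groups and classifying
stacks over $\kb$. They are the $\ell$-adic versions of theorems of Borel
\cite{Bo53}; see \cite[Sommes trig., \S 8]{De77} and \cite{Be93}.

\smallskip

\noindent
(B1) Every connected linear algebraic group is exterior.

\smallskip

\noindent
(B2) Let $K$ be a linear algebraic group, $T$ a maximal torus with
character group $\Lambda$, and $S = H^*(BT)$ the symmetric algebra of
$\Lambda \otimes \bQ_{\ell}$, placed in degree $2$. Then restriction
identifies $H^*(BK)$ with $S^{W(K)}$, and the Chern classes of a
representation with the elementary symmetric functions of its weights.

\smallskip

\noindent
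(B3) If $L$ is a product of general linear groups, then $H^*(L)$ has free
generators which are transgressive in the Leray spectral sequence of
$\Spec(\kb) \to BL$, and whose transgressions are the universal Chern
classes.

\smallskip

\noindent
The first two are usually stated for connected reductive groups. The
general case follows, since the unipotent radical does not affect
cohomology and $H^*(BK) = H^*(BK^0)^{K/K^0}$. Recall also that a connected
algebraic group acts trivially on the cohomology of any variety on which
it acts.

\begin{lemma}\label{lem:count}
Let $Z$ be a $k$-variety such that $Z_{\kb}$ is exterior. Then there
exist roots of unity $\zeta_i$ and positive integers $d_i$ such that
$$
\vert Z(\bF_{q^n}) \vert = q^{n \dim(Z)} \prod_i (1 - \zeta_i^n q^{-n d_i})
\quad \text{for all } n \geq 1.
$$
\end{lemma}

\begin{proof}
The trace formula and Poincar\'e duality give
$$
\vert Z(\bF_{q^n}) \vert =
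q^{n \dim(Z)} \sum_i (-1)^i \Tr\big(F^{-n}, H^i(Z)\big).
$$
The ring automorphism $F$ preserves the filtration of $H^*(Z)$ by the
powers of $H^{>0}(Z)$. The associated graded ring is $\ext I^*(Z)$, and
the classes in $\ext^s I^*(Z)$ have degree congruent to $s$ modulo $2$.
So the alternating sum equals $\det\big(\id - F^{-n}, I^*(Z)\big)$.
Finally, every eigenvalue of $F$ on $I^{2j-1}(Z)$ is the product of $q^j$
with a root of unity.
\end{proof}

The next lemma places no restriction on the torsor. This is what will
allow us to combine the Galois conjugates of a homogeneous structure.

\begin{lemma}\label{lem:bundle}
Let $K$ be a linear algebraic group over $\kb$, acting on an affine
exterior variety $M$, with $K(\kb)$ acting trivially on $H^*(M)$. Let $Z$
be an exterior variety, and $f: Z' \to Z$ the bundle with fiber $M$
associated with a $K$-torsor over $Z$. Then $Z'$ is exterior.

In particular, the total space of a torsor under a connected linear
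algebraic group over an exterior variety is exterior.
\end{lemma}

\begin{proof}
The scheme $Z'$ is smooth and connected. By smooth base change and the
K\"unneth formula, $R^b f_* \bQ_{\ell}$ is the local system associated
with the torsor and the action of $K/K^0$ on $H^b(M)$; hence it is
constant. So we have a multiplicative, $F_m$-equivariant spectral sequence
$$
E_2^{a,b} = H^a(Z) \otimes H^b(M) \Longrightarrow H^{a+b}(Z').
$$

Say that a class has \emph{type} $j$ if it lies in the generalized
eigenspace of $F_m$ for $q^{mj}$. For an exterior variety, the part of
$\ext^s I^*$ of degree $a$ has type $(a+s)/2$. Thus, the types occurring
in degree $a > 0$ are at least $(a+1)/2$, and the part of type $j$ in
$H^{2j-1}$ maps isomorphically onto $I^{2j-1}$. In particular, $H^*(M)$
has free generators $x_i$ of degree $2j_i-1$ and type $j_i$.

The differentials of $x_i$ lie in subquotients of the groups $E_2^{a,b}$
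with $a>0$ and $a+b = 2j_i$, where all types exceed $j_i$. Hence these
differentials vanish, and the spectral sequence degenerates. Lift each
$x_i$ to a class $y_i \in H^{2j_i-1}(Z')$ of type $j_i$. As the $y_i$
have odd degree, they define a ring homomorphism
$H^*(Z) \otimes H^*(M) \to H^*(Z')$, which is bijective by the
degeneration. So $Z'$ is exterior.

For the last assertion, take $M = K$ and use (B1).
\end{proof}

We now produce exterior varieties from reflection groups. In topological
language, we embed $H$ as a subgroup which is totally non-homologous to
zero; the computation of the spectral sequence goes back to \cite{Bo53}.

\begin{lemma}\label{lem:embed}
Let $H$ be a group scheme over $\kb$ such that $W(H)$ is generated by
reflections. Then $H$ is a closed subgroup scheme of a product $L$ of
general linear groups such that $L/H_{\red}$ is exterior.
\end{lemma}

\begin{proof}
Put $K := H_{\red}$ and $W := W(H)$, and keep the notation of (B2). By
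Chevalley's theorem, $H^*(BK) = S^W$ is a polynomial ring.

We claim that this ring is generated by Chern classes of representations
of $H$. Let $\lambda \in \Lambda$. By highest weight theory for the
reductive quotient of $K^0$, the element
$\chi := \sum_{w \in W} e^{w\lambda}$ of $\bZ[\Lambda]$ is the character
of a virtual representation of $K^0$. Every component of $K$ meets the
normalizer of $T$, so the induced virtual representation of $K$ has
character $[K:K^0] \, \chi$. For sufficiently divisible $m$, the
endomorphism $F_m$ maps $H$ into $K$ and acts on $\Lambda$ as
multiplication by $q^m$. Composing with $F_m$, we obtain a virtual
representation of $H$ with character $[K:K^0] \sum_w e^{q^m w \lambda}$.
The component of degree $2j$ of its Chern character is a non-zero multiple
of $\sum_w (w\lambda)^j$. These sums span the part of $S^W$ of degree
$2j$, because the powers $\lambda^j$ span the corresponding part of $S$.
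This proves the claim.

Choose finitely many representations of $H$ whose Chern classes generate
$H^*(BK)$, one of them being faithful. They embed $H$ in a product $L$ of
general linear groups, and $H^*(BL) \to H^*(BK)$ is surjective. Consider
the Leray spectral sequence of the $L$-torsor $L/K \to BK$, which is the
pull-back of $\Spec(\kb) \to BL$. By (B3), we have
$$
E_2 = H^*(BK) \otimes \ext V,
$$
where $V$ is a graded space of transgressive elements of odd degrees.
The transgression is represented by a linear map $\tau : V \to H^*(BK)$
of degree $1$, whose image generates $H^*(BK)$.

Let $V' \subset V$ consist of the $x$ such that $\tau(x)$ is
decomposable, and let $V''$ be a graded complement. Then $H^*(BK)$ is the
symmetric algebra of $\tau(V'') \cong V''$. For homogeneous $x \in V'$,
the class $\tau(x)$ lies in the ideal generated by the $\tau(y)$ with
$y \in V''$ of degree less than $\deg(x)$. It follows by induction on $r$
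that
$$
E_r = \Sym\big(\tau(V''_{\geq r-1})\big) \otimes \ext V''_{\geq r-1}
\otimes \ext V',
$$
where subscripts refer to degrees. Indeed, on this page $d_r$ is the
Koszul differential which equals $\tau$ on $V''_{r-1}$ and kills all the
other generators. Hence $E_{\infty} = \ext V'$. In other words, the
pull-back $H^*(L/K) \to H^*(L)$ is injective with image $\ext V'$. It
induces an $F_m$-equivariant injection $I^*(L/K) \to I^*(L)$, so $L/K$ is
exterior.
\end{proof}

\begin{proposition}\label{prop:refl}
Let $Y$ be a $k$-variety of dimension $d$, and $M \to Y_{\kb}$ a torsor
under a group scheme $H$. Assume that $M$ is an affine exterior variety,
that $H(\kb)$ acts trivially on $H^*(M)$, and that $W(H)$ is generated by
reflections. Then $Y$ satisfies (\ref{eqn:per}), and its counting
polynomials are Kronecker polynomials of degree $d$.
\end{proposition}

\begin{proof}
The variety $Y$ is smooth, since $M$ is smooth and faithfully flat over
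$Y_{\kb}$. Embed $H$ in $L$ as in Lemma \ref{lem:embed}, put
$K := H_{\red}$, and form the $L$-torsor
$$
Z_0 := M \times^H L \longrightarrow Y_{\kb}.
$$
The variety $M \times^K L$ is a bundle with fiber $M$ over
$K \backslash L \cong L/K$, and hence is exterior by Lemma
\ref{lem:bundle}. The natural map $M \times^K L \to Z_0$ is, locally for
the fppf topology, a projection with fiber the finite one-point scheme
$H/K$. So this map is a universal homeomorphism, and $Z_0$ is exterior
too.

The group $L$ and the torsor $Z_0$ are defined over a finite extension
$k'$ of $k$. Let $L'$ be the Weil restriction of $L$ from $k'$ to $k$.
Let $Z \to Y$ be the Weil restriction of the affine morphism
$Z_0 \to Y_{k'}$ along $Y_{k'} \to Y$. Over $\kb$, the group $L'$ is the
product of the Galois conjugates of $L$, and $Z$ is the fiber product
over $Y_{\kb}$ of the Galois conjugates of $Z_0$. Thus, $Z \to Y$ is a
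torsor under the connected linear $k$-group $L'$. Moreover, the projection
$Z_{\kb} \to Z_0$ is a torsor under the product of the remaining
conjugates of $L$. By Lemma \ref{lem:bundle}, $Z_{\kb}$ is exterior.

Lang's theorem gives $\vert Z(\bF_{q^n}) \vert =
\vert L'(\bF_{q^n}) \vert \, \vert Y(\bF_{q^n}) \vert$. Applying Lemma
\ref{lem:count} to $Z$ and $L'$, we obtain
\begin{equation}\label{eqn:prod}
\vert Y(\bF_{q^n}) \vert = q^{nd} \;
\frac{\prod_i (1 - \zeta_i^n q^{-n d_i})}
{\prod_j (1 - \eta_j^n q^{-n e_j})},
\end{equation}
where the $d_i, e_j$ are positive integers and the $\zeta_i, \eta_j$ are
$N$th roots of unity for some $N$.

On a residue class modulo $N$, the right-hand side is $R(q^n)$ for a
rational function $R$. It is a quotient of two monic polynomials whose
degrees differ by $d$, and whose non-zero roots are roots of unity. The
Galois conjugates of $R$ agree with $R$ at infinitely many points, so
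$R \in \bQ(t)$. In lowest terms, $R$ is therefore a quotient $A/B$ of
Kronecker polynomials. Write $A = BC + A'$ in $\bZ[t]$ with
$\deg(A') < \deg(B)$. Along our residue class, the numbers
$A'(q^n)/B(q^n)$ are integers and tend to $0$. Hence $A'=0$, and $R$ is a
Kronecker polynomial of degree $d$.
\end{proof}

To pass to a finite cover, we use a standard twisting argument.

\begin{lemma}\label{lem:twist}
Let $X$ be a smooth $k$-variety, and $\tilde{X} \to X_{\kb}$ a Galois
cover of degree $\nu$ such that the corresponding subgroup $\Pi$ of
$\pi_1(X_{\kb})$ is normal in $\pi_1(X)$. Then there exist $k$-forms
$Y_1,\ldots,Y_{\nu}$ of $\tilde{X}$ and an integer $N \geq 1$ such that
$$
\vert X(\bF_{q^n}) \vert =
\frac{1}{\nu} \sum_{i=1}^{\nu} \vert Y_i(\bF_{q^n}) \vert
\quad \text{for} \quad n \equiv 1 \pmod N.
$$
\end{lemma}

\begin{proof}
The group $\cG := \pi_1(X)/\Pi$ is an extension of
$\operatorname{Gal}(\kb/k) = \hat{\bZ}$ by a group $\Delta$ of order
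$\nu$. Let $\cG_n$ denote the preimage of $n \in \bZ$. Each of the $\nu$
elements $\phi \in \cG_1$ topologically generates an open subgroup
$C_{\phi}$, which maps isomorphically onto $\hat{\bZ}$. Since $\Delta$
acts simply transitively on $\cG/C_{\phi}$, the associated cover
$Y_{\phi} \to X$ is a $k$-form of $\tilde{X}$.

A point $x \in X(\bF_{q^n})$ has a Frobenius element $\phi_x \in \cG_n$,
defined up to conjugacy. The points of $Y_{\phi}(\bF_{q^n})$ above $x$
correspond to the fixed points of $\phi_x$ in $\cG/C_{\phi}$, that is, to
the $\delta \in \Delta$ such that $\delta^{-1} \phi_x \delta = \phi^n$.
If $\phi \mapsto \phi^n$ is a bijection from $\cG_1$ to $\cG_n$, then
the total number of such points, over all $\phi$, is $\nu$.

The intersection of the $C_{\phi}$ is open, so it contains an element $c$
lying above some integer $N \geq 1$. Then $\phi^N = c$ for every
$\phi \in \cG_1$. Hence $\phi^{1+aN} = \phi \, c^a$, which gives the
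required bijectivity for $n = 1+aN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We first construct a cover $\tilde{X} \to X_{\kb}$ as in Lemma
\ref{lem:twist}, such that $\tilde{X}$ carries a torsor satisfying the
assumptions of Proposition \ref{prop:refl}.

If $H$ and the torsor are defined over $k$, we take
$\tilde{X} := M/H^0$. This cover is Galois over $X_{\kb}$ and is defined
over $k$, so its subgroup $\Pi$ is normal in $\pi_1(X)$. The
$H^0$-torsor $M \to \tilde{X}$ has the required properties.

Now assume that $H$ is tame. Let $H_p$ be the open subgroup scheme of $H$
such that $H_p/H^0$ is generated by the elements of $p$-power order of
$H/H^0$. It is normal, of index prime to $p$. The conjugacy of maximal
tori yields a surjective homomorphism $H/H^0 \to W(H)/W(H^0)$, whence
$W(H_p) = W_p(H)$. By assumption, this group is generated by reflections.

The Galois cover $M/H_p \to X_{\kb}$ corresponds to a subgroup $\Pi_0$ of
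$\pi_1(X_{\kb})$. As the cover is defined over a finite field, $\Pi_0$
has finitely many conjugates in $\pi_1(X)$. Let $\Pi$ be their
intersection, and $\tilde{X}$ the associated cover. The group
$\pi_1(X_{\kb})/\Pi$ embeds in a product of copies of $H/H_p$. Hence
$\tilde{X} \to M/H_p$ is a Galois cover whose group
$\Delta_0 := \Pi_0/\Pi$ has order prime to $p$. Put
$$
\tilde{M} := M \times_{M/H_p} \tilde{X}.
$$
This is an $H_p$-torsor over $\tilde{X}$, and a $\Delta_0$-torsor over
$M$.

We check that $\tilde{M}$ is connected. It suffices to do so for
$\tilde{M}/H^0$, which is the fiber product of two Galois covers of
$M/H_p$, with groups $H_p/H^0$ and $\Delta_0$. The first group is
generated by elements of $p$-power order, and the second has order prime
to $p$. So they have no common non-trivial quotient, and the fiber
product is connected.

Thus, $\tilde{M} \to M$ is a Galois cover of degree prime to $p$. Every
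such cover of a connected linear algebraic group has the structure of a
central isogeny (see \cite{Mi72} or \cite[Prop.~1.1]{BS13}). So
$\tilde{M}$ is affine and exterior, and $\Delta_0$ acts on it by
translations. Therefore,
$$
H^*(M) = H^*(\tilde{M})^{\Delta_0} = H^*(\tilde{M}),
$$
and $H_p(\kb)$ acts trivially on $H^*(\tilde{M})$. The $H_p$-torsor
$\tilde{M} \to \tilde{X}$ has the required properties.

Finally, let $P$ count the points of $X$ for $n \equiv r \pmod N$, where
$r \geq 1$. Replacing $k$ with $\bF_{q^r}$ preserves our assumptions, so
we may suppose that $r=1$. Proposition \ref{prop:refl} applies to each of
the forms $Y_i$ of Lemma \ref{lem:twist}. Let $R_i$ be the Kronecker
polynomial which counts the points of $Y_i$ on the residue class of $1$.
Then $P$ and $\frac{1}{\nu}\sum_i R_i$ agree at $q^n$ for all $n$
congruent to $1$ modulo a suitable integer, and so they are equal.
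\end{proof}

We may now deduce Theorem \ref{thm:mean}. We apply Theorem \ref{thm:gen}
to the torsor $G \to G/H$; here $H(\kb)$ acts by translations, and hence
trivially on $H^*(G)$. This settles case (a). In case (d), we may take
for $G$ a connected $k$-group. Then $X$ has a $k$-point by
\cite[Thm.~2]{La56}, and the corresponding torsor is defined over $k$.

Cases (b) and (c) reduce to (a), as follows. Let $T$ be a maximal torus
of $H$, and $T' \supset T$ a maximal torus of $G$. If $g \in G(\kb)$
normalizes $T$, then $T'$ and $gT'g^{-1}$ are conjugate in the
centralizer of $T$. So $W(H)$ is a subquotient of $W(G)$, and its order
is prime to $p$ in case (b). In case (c), we divide $G$ by the kernel of
its action. Then $T$ acts faithfully on $X_{\kb}$ and fixes the base
point. Being linearly reductive, it acts faithfully on the tangent space
at that point, so $\dim(T) \leq d < p-1$. Since $\GL_s(\bQ)$ has no
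element of order $p$ when $s < p-1$, the order of $W(H)$ is again prime
to $p$.

The last assertion of the theorem follows as in \cite[\S 5]{BP10}. A
Kronecker polynomial is a product of real factors
\begin{equation}\label{eqn:factors}
t, \qquad t-1, \qquad t+1, \qquad t^2 - 2ct + 1 \quad (-1 < c < 1),
\end{equation}
and each of these has non-negative coefficients after the substitution
of $t+1$ for $t$.

\begin{remarks}\label{rem:mean}
(i) Let $q$ be odd, let $a \in k$ be a non-square, and let
$X \subset \bG_m \times \bP^2$ be the surface $x^2 - ay^2 = sz^2$, where
$s$ is the coordinate on $\bG_m$. Over $\bF_{q^2}$ we have
$X \cong \bG_m \times \bP^1$, so $X$ is geometrically homogeneous with
connected stabilizer.

However, $X$ is not homogeneous. A transitive connected linear $k$-group
would act on $\bG_m = \Spec \cO(X)$ through a character. The reduced
neutral component of the kernel would act transitively on each geometric
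fiber of $X \to \bG_m$, and hence through the whole of $\PGL_2$. A Borel
subgroup of that component, defined over $k$, would then have exactly one
fixed point in each fiber. So the generic fiber would have a point over
a purely inseparable extension $k(s^{1/p^m})$. This is impossible: at the
place $s=0$ of that field, $s$ has odd valuation, whereas $x^2 - ay^2$ is
non-zero with even valuation for $(x,y) \neq (0,0)$.

\medskip

\noindent
(ii) Theorem \ref{thm:gen} also applies to the $k$-forms of a biquotient,
that is, of the quotient of $G$ by a tame subgroup scheme
$H \subset G \times G$ acting freely by left and right multiplication.
These forms satisfy (\ref{eqn:per}) by the argument of
\cite[\S 3]{BP10}.

\medskip

\noindent
(iii) If $W(H)$ itself is generated by reflections, then Proposition
\ref{prop:refl} applies directly, whether or not $H$ is tame. In that
case, the counting polynomials of every $k$-form of $G/H$ are Kronecker
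polynomials.
\end{remarks}

\section{Proof of Theorem \ref{thm:hull}}
\label{sec:hull}

Denote by $\cS_d$ the convex hull of the polynomials
$(t-1)^i(t+1)^{d-i}$, where $0 \leq i \leq d$. These are linearly
independent, so $\cS_d$ is a simplex. The product of an element of
$\cS_a$ with an element of $\cS_b$ lies in $\cS_{a+b}$. Moreover,
$$
t = \frac{(t-1) + (t+1)}{2}, \qquad
t^2 - 2ct + 1 = \frac{1+c}{2}\,(t-1)^2 + \frac{1-c}{2}\,(t+1)^2.
$$
So each factor (\ref{eqn:factors}) lies in $\cS_1$ or $\cS_2$, and every
Kronecker polynomial of degree $d$ lies in $\cS_d$. Together with Theorem
\ref{thm:mean}, this proves (\ref{eqn:bar}). The identity
$$
(1-s)^d \, P\Big(\frac{1+s}{1-s}\Big) = 2^d \sum_{i=0}^d \lambda_i s^i
$$
shows that the $2^d \lambda_i$ are integers.

Conversely, the vertex $(t-1)^i(t+1)^{d-i}$ is the counting polynomial of
the homogeneous variety $\bG_m^i \times (\bP^1)^{d-i}$, over any finite
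field. This proves the assertion on the convex hull.

Next, we have $P(t+1) = \sum_i \lambda_i t^i (t+2)^{d-i}$, and hence
$$
c_j = 2^{d-j} \sum_{i=0}^j \lambda_i \binom{d-i}{j-i}
= 2^{d-j} \binom{d}{j} \sum_{i=0}^d \lambda_i \,
\frac{\binom{j}{i}}{\binom{d}{i}}.
$$
The last sum is a non-negative, non-decreasing function of $j$, equal to
$1$ for $j=d$. This is (\ref{eqn:chain}). Finally, we obtain
(\ref{eqn:bounds}) by evaluating (\ref{eqn:bar}) at $t=q$, for the
counting polynomial of the residue class of $1$.

\section{Proof of Theorem \ref{thm:wild}}
\label{sec:wild}

In this section, $p=2$. We start with a homogeneous variety which is a
double cover of the product of a quadric with an affine space. After
adding variables, we rewrite the equation of the cover so that it involves
the quadric only through the ideal of one point. The quadric can then be
replaced with its non-split form.

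Given an affine variety $U$, a function $f \in \cO(U)$ and a sequence
$g = (g_1,\ldots,g_m)$ in $\cO(U)$, we denote by
$\Sigma(U,f,g) \subset U \times \bA^{m+1}$ the subscheme with equation
$$
z^2 + z = f + g_1 v_1 + \cdots + g_m v_m.
$$
It is a double \'etale cover of $U \times \bA^m$.

\begin{lemma}\label{lem:stable}
If $g = (g_1,\ldots,g_m)$ and $g' = (g'_1,\ldots,g'_{m'})$ generate the
same ideal of $\cO(U)$, and if $f - f'$ lies in that ideal, then
$$
\Sigma(U,f,g) \times \bA^{m'} \cong \Sigma(U,f',g') \times \bA^m.
$$
\end{lemma}

\begin{proof}
Write $g'_j = \sum_i a_{ij} g_i$. The substitution
$v_i \mapsto v_i + \sum_j a_{ij} v'_j$ identifies the left-hand side with
$\Sigma\big(U,f,(g,g')\big)$. Likewise, the right-hand side is isomorphic
to $\Sigma\big(U,f',(g,g')\big)$. One passes from $f$ to $f'$ by
translating the $v_i$ by functions on $U$.
\end{proof}

The construction has four steps; the first three take place over $\bF_2$.

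\medskip

\noindent
\emph{Step 1.} For $n \geq 1$, let $Q_n \subset \bA^{2n+1}$ be the quadric
$$
w^2 + w = x_1 y_1 + \cdots + x_n y_n.
$$
Equip $\bA^{2n+2}$ with the quadratic form $ww' + \sum_i x_i y_i$, and
let $e$ be the vector with $w = w' = 1$ and $x=y=0$. Then $Q_n$ is the
variety of isotropic vectors $\xi$ whose pairing with $e$ equals $1$. By
Witt's theorem, the stabilizer of $e$ in the orthogonal group acts
transitively on $Q_n$. As $Q_n$ is irreducible, so does the reduced
neutral component $\SO_{2n+1}$ of that stabilizer. This action commutes
with the involution $\xi \mapsto \xi + e$, that is, $w \mapsto w+1$.

Let $X_0$ be the quotient of $Q_1 \times Q_1 \times Q_5$ by the
involution which acts in this way on all three factors simultaneously.
It is a variety of dimension $14$, homogeneous under
$\SO_3 \times \SO_3 \times \SO_{11}$. If $w_1,w_2,w_3$ are the
$w$-coordinates of the factors, then in terms of the invariants
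$w = w_1 + w_2$ and $z = w_1 + w_3$, the equations of $X_0$ are
$$
w^2 + w = x_1 y_1 + x_2 y_2, \qquad
z^2 + z = x_1 y_1 + u_1 v_1 + \cdots + u_5 v_5.
$$
Put $Q := Q_2 \subset \bA^5$ and $U := Q \times \bA^5$. We write the
points of $U$ as $(b,u)$, where $b = (w,x_1,y_1,x_2,y_2)$. Let $h$ be the
function on $\bA^5$ given by the product of the second and third
coordinates, so that $h(b) = x_1y_1$ and $h(u) = u_2u_3$. Then
$$
X_0 = \Sigma\big(U, h(b), (u_1,\ldots,u_5)\big).
$$

\medskip

\noindent
\emph{Step 2.} Let $D \subset Q$ be the closed subscheme $x_1x_2 = 0$,
and let $o := (0,0,0,1,0) \in Q$. We claim that \emph{there exists an
automorphism $\theta$ of $U$ such that}
\begin{equation}\label{eqn:move}
\theta(b,0) = (o,b) \quad \text{\emph{as morphisms} } D \to U.
\end{equation}

For any $\bF_2$-algebra $A$ and any $s \in A$, the following formulas
define involutions of $Q_A$; the coordinates which are not displayed are
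fixed:
\begin{align*}
\alpha_i(s) &: \ w \mapsto w + s x_i, \quad y_i \mapsto y_i + s + s^2 x_i
&& (i=1,2), \\
\beta(s) &: \ y_1 \mapsto y_1 + s x_2, \quad y_2 \mapsto y_2 + s x_1, \\
\sigma_i &: \ x_i \mapsto y_i, \quad y_i \mapsto x_i && (i=1,2).
\end{align*}
Take $A = \cO(D)$. We move the tautological point of $Q(A)$ to $o$ by a
sequence of these involutions. At each stage, $w, x_i, y_i \in A$ denote
the current coordinates of the point.

Apply $\alpha_1(y_1+1)$ and then $\alpha_2(y_2+1)$. This leaves $x_1,x_2$
unchanged, and now $y_i + 1 \in x_i A$. Since $x_1x_2=0$, we get
$(y_1+1)(y_2+1) = 0$, that is,
$$
y_2 + (y_2+1) y_1 = 1.
$$
So after applying $\sigma_1$ and then $\beta(y_2+1)$, we have $y_2=1$.
After $\sigma_2$, we have $x_2=1$, and this will not change any more.
Applying successively $\beta(y_1)$, $\sigma_1$ and $\beta(y_1)$, we
obtain $x_1=y_1=0$. Finally, $\alpha_2(w)$ gives $w=0$, and the equation
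of $Q$ forces $y_2=0$. We have reached $o$.

As $D$ is closed in $\bA^5$, each parameter $s \in A$ used above lifts to
a polynomial in $u$. With these lifts as parameters, the same sequence of
involutions defines an automorphism $\theta_1$ of $U = Q \times \bA^5$
over $\bA^5$, such that $\theta_1(b,b) = (o,b)$ on $D$. Then
$\theta(b,u) := \theta_1(b,u+b)$ satisfies (\ref{eqn:move}). (Passing
through the graph of an embedding in this way is a familiar device in the
study of embeddings into affine spaces; see \cite{Ka91,Sr91}.)

\medskip

\noindent
\emph{Step 3.} Let $v_6$ be a new variable. The substitution $\beta(v_6)$
turns $x_1y_1$ into $x_1y_1 + x_1x_2v_6$, so that
$$
X_0 \times \bA^1 \cong \Sigma\big(U, h(b), (u_1,\ldots,u_5,x_1x_2)\big).
$$
The six functions on the right generate the ideal of $D \times \{0\}$ in
$U$. By (\ref{eqn:move}), $\theta$ maps this subscheme isomorphically
onto $\{o\} \times D$, and matches the function $h(b)$ on the former with
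the function $h(u)$ on the latter. The ideal of $\{o\} \times D$ is
generated by the seven functions
$$
g := \big(w, \ x_1, \ y_1, \ x_2+1, \ y_2, \ u_2u_4, \
u_1^2 + u_1 + u_2u_3 + u_4u_5\big).
$$
By Lemma \ref{lem:stable}, it follows that
\begin{equation}\label{eqn:stable}
X_0 \times \bA^8 \cong \Sigma\big(Q \times \bA^5, h(u), g\big) \times \bA^6.
\end{equation}

\medskip

\noindent
\emph{Step 4.} Choose $\delta \in k$ with $\Tr_{k/\bF_2}(\delta) = 1$.
Let $Q^- \subset \bA^5_k$ be the quadric
$$
w^2 + w = x_1^2 + x_1y_1 + \delta y_1^2 + x_2y_2,
$$
which contains $o$. With $g$ given by the same formulas as above, put
$$
X := \Sigma\big(Q^- \times \bA^5, h(u) + \delta, g\big) \times \bA^6.
$$

There exists $\rho \in \bF_{q^2}$ such that $\rho^2 + \rho = \delta$. Over
$\bF_{q^2}$, the substitution $z \mapsto z + \rho$ removes the constant
$\delta$ from the equation of the cover. Also,
$$
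x_1^2 + x_1y_1 + \delta y_1^2 = (x_1 + \rho y_1)\big(x_1 + (\rho+1) y_1\big).
$$
So a linear change of the coordinates $x_1,y_1$ transforms $Q^-$ into $Q$,
and the dual change of $v_2,v_3$ preserves the term $x_1v_2 + y_1v_3$. In
view of (\ref{eqn:stable}), $X$ becomes isomorphic to $X_0 \times \bA^8$
over $\bF_{q^2}$. In particular, $X$ is a smooth affine variety, and it is
homogeneous over $\bF_{q^2}$.

It remains to count its points. Let $t := q^n$ and
$\varepsilon := (-1)^n$. Consider the additive character
$\psi(a) := (-1)^{\Tr_{\bF_t/\bF_2}(a)}$ of $\bF_t$. The equation
$z^2+z=a$ has $1+\psi(a)$ solutions in $\bF_t$, and
$\psi(\delta) = \varepsilon$. Since $\psi(x_1^2) = \psi(x_1)$, we have
$$
\sum_{x_1,y_1} \psi(x_1^2 + x_1y_1 + \delta y_1^2) = \varepsilon t,
\qquad \sum_{x_2,y_2} \psi(x_2y_2) = t,
$$
and hence $\vert Q^-(\bF_t) \vert = t^4 + \varepsilon t^2$. Moreover,
\begin{align*}
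\sum_{u \in D(\bF_t)} \psi\big(h(u)\big)
&= \sum_{x_1x_2=0} \ \sum_{y_1,y_2}
\big(1 + \psi(x_1y_1 + x_2y_2)\big) \, \psi(x_1y_1) \\
&= \sum_{x_1x_2=0} \ \sum_{y_1,y_2}
\big(\psi(x_1y_1) + \psi(x_2y_2)\big) = 2t^3.
\end{align*}
Finally, the sum of $\psi(\sum_i g_iv_i)$ over $v \in \bF_t^7$ equals
$t^7$ at the points of $\{o\} \times D$, and $0$ at all other points of
$Q^- \times \bA^5$. Therefore,
$$
\vert X(\bF_t) \vert
= t^6 \cdot t^7 \Big( t^5 \, \vert Q^-(\bF_t) \vert
+ \varepsilon \sum_{u \in D(\bF_t)} \psi\big(h(u)\big) \Big)
= t^{22} + \varepsilon \big(t^{20} + 2t^{16}\big).
$$
This completes the proof of Theorem \ref{thm:wild}.

\begin{remark}
The variety $X_0 \times \bA^8$ is homogeneous under
$\SO_3 \times \SO_3 \times \SO_{11} \times \bG_a^8$. Its stabilizer $H$
has two components, and $H^0_{\red} = \SO_2 \times \SO_2 \times \SO_{10}$.
The elements of the other component invert both factors $\SO_2$, so they
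do not give rise to reflections. Hence $W_2(H) = W(H)$, and the
reflections generate the subgroup $W(H^0)$, of index $2$.
\end{remark}

\end{document}
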